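\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\vp}{\varphi}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\dv}{div}

\title{On the structure theorem for polynomial solutions\\ to the minimal surface equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a polynomial $P$ of degree $m\ge2$ has a minimal graph. Guo proved that its leading term has area-minimizing level sets and is of the form $p^kQ_m$, where $k$ is odd, $p$ is irreducible of degree at least $3$, and $Q_m$ is positive away from the singular set of $\{p=0\}$. The same theorem identifies the tangent cone of the graph at infinity and constrains the lower order terms of $P$.

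We give a short proof of the whole theorem. All limits are taken as almost everywhere limits of sets, and the factorization is read off from the regular part of a single minimizing cone. The bound $\deg p\ge3$, which previously depended on the Hardt--Simon foliation and on a Liouville theorem for cylindrical cones, follows from one explicit barrier.
\end{abstract}

\section{Introduction}

\subsection{Entire solutions and polynomials}
The minimal surface equation for a function $P$ on $\R^n$, $n\ge2$, is
\begin{equation}\label{mse}
\Delta P+LP=0,\qquad\text{where}\quad LP:=|\nabla P|^2\Delta P-\sum_{i,j=1}^nP_{x_i}P_{x_j}P_{x_ix_j}.
\end{equation}
Its entire solutions are affine when $n\le7$, by the line of work that runs from Bernstein to Simons \cite{Simons}. For $n\ge8$ other solutions were found by Bombieri, De Giorgi and Giusti \cite{BDG} and by Simon \cite{Si89}. Simon \cite{Si97} asked whether a non-affine solution can be a polynomial. As far as we know this is still open. Guo \cite{Guo} obtained a series of restrictions on such a polynomial, most of which rest on one structure theorem. The purpose of this article is to simplify the proof of that theorem.

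\subsection{The structure theorem}
We use the terminology of \cite{Guo}.

\begin{definition}
A \textit{polynomial solution} is a polynomial $P$ of degree $m\ge2$ that satisfies (\ref{mse}), normalized by $P(0)=0$. Its homogeneous component of degree $i$ is denoted by $P_i$.
\end{definition}

\begin{theorem}[Guo {\cite[Theorem 1.3]{Guo}}]\label{main}
Every polynomial solution $P=P_m+\cdots+P_1$ on $\R^n$ has the following properties.
\begin{enumerate}
\item[(i)] All the currents $\partial[P_m<t]$, $t\in\R$, are area-minimizing. Those with $t\ne0$ are smooth minimal hypersurfaces.
\item[(ii)] The leading term factors as $P_m=p^kQ_m$, where
\begin{enumerate}
\item[(a)] $k$ is a positive odd integer;
\item[(b)] $p$ is homogeneous and irreducible, takes both signs, and $\deg p\ge3$;
\item[(c)] $Q_m\ge0$ is homogeneous of even degree and coprime with $p$. Its zero set lies in $\{p=0\}\cap\{\nabla p=0\}$, and both of these sets have dimension at most $n-8$.
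\end{enumerate}
\item[(iii)] The graph of $P$ has exactly one tangent cone at infinity, namely $\partial[p<0]\times\R$.
\item[(iv)] The minimal hypersurfaces $\{P_m=t^k\}$, $t\in\R$, move with normal velocity $u=1/|\nabla(pQ_m^{1/k})|$, and $u$ is finite on the regular part of each of them.
\item[(v)] If $k\ge3$, then for some $s$ with $2\le s\le m-1$,
\[
P=p^kQ_m+\sum_{s<i<m}p^{k_i}Q_i+pQ_s+P_{s-1}+\cdots+P_1,
\]
where every $k_i\ge2$ and every $Q_i$, $s\le i\le m$, is coprime with $p$.
\end{enumerate}
\end{theorem}

In (v), indices $i$ with $P_i=0$ are left out of the sum. Apart from the exclusion of $\deg p=1$, we prove (ii) and (iv) for any homogeneous polynomial that satisfies (i), whether or not it is the leading term of a solution (Theorems \ref{factor} and \ref{quadric}). This class of polynomials is closed under blow-up, which is what makes the quadratic case short.

\subsection{Comparison with earlier work}
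The closest earlier work is the proof in \cite[Sections 4 and 6]{Guo}, the only one we know. We keep four of its ideas:
\begin{itemize}
\item translating the graph while blowing it down (which goes back to \cite{Si89});
\item applying Harnack's inequality to nearby level sets;
\item playing the homogeneity of a Jacobi field against the parities of $k$ and $\deg Q_m$;
\item applying Euler's identity to a limit of normals.
\end{itemize}
There are three simplifications.

First, in \cite{Guo} the blow-downs are parametrized as normal graphs, and the limits of the level sets and of their masses are computed separately for three types of irreducible factors. Here we pass to the limit in the inequality that defines the epigraph, as is usual for sets of finite perimeter \cite{Giusti}. This gives (i) and (iii) at once. Simon's theorem that tangent cones at infinity are cylinders is not needed.

Second, we show at the outset that $\{P_m=0\}$ is the whole support of $\partial[P_m<0]$. The regular part of this support is connected and analytic, so it singles out $p$. The sorting of the factors and the induction on their number both disappear.

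Third, in \cite{Guo} the bound $\deg p\ge3$ is deduced from a more general theorem on isoparametric cones. That route uses the Hardt--Simon foliation \cite{HS}, the strict minimality of the cones \cite{Wang}, and the Liouville theorem of Edelen and Sz\'ekelyhidi \cite{ES}. We use none of these. Flat directions are removed by a blow-up in the manner of Federer's dimension reduction, and the last remaining case is excluded by touching with the function $|y|(b|y|^2-a|z|^2)$. This function belongs to a family that Liu \cite{Liu} used to sub-calibrate Lawson's cones, following \cite{DP,DM}.

What we quote is the classical theory of minimizing boundaries and Harnack's inequality, both of which are also used in \cite{Guo}. No result of \cite{Guo} is assumed.

Section \ref{prelim} states the background. Section \ref{homog} treats homogeneous polynomials with minimizing level sets, and Section \ref{structure} completes the proof of Theorem \ref{main}.

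\section{Notation and Preliminaries}\label{prelim}

\subsection{Notation}
For currents we follow \cite{Fed,Sim}. We write:

$[E]$: the $n$-current of a measurable set $E\subset\R^n$, with $[f<t]$ standing for $[\{f<t\}]$;

$\spt T$, $\reg T$, $\sing T$: the support, regular set and singular set of a current $T$;

$E_j\to E$: the indicator functions converge almost everywhere, which implies $\partial[E_j]\rightharpoonup\partial[E]$;

$\dim$: Hausdorff dimension, which on real algebraic sets equals the algebraic dimension.

Graphs are oriented as boundaries of their epigraphs. Where $\nabla v\ne0$, the quantity $Lv/|\nabla v|^2$ is the trace of $D^2v$ on $(\nabla v)^\perp$. It vanishes exactly where the level set of $v$ has zero mean curvature. We often use that the level sets of a nonconstant polynomial have measure zero.

\subsection{Area-minimizing boundaries}
We call $E$ \textit{minimizing} if the current $\partial[E]$ is area-minimizing. By \cite[4.5.17]{Fed}, this is the same as saying that $E$ minimizes perimeter under compactly supported changes. The property is preserved by translations, dilations and complements. The next three lemmas are classical.

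\begin{lemma}[{\cite{Giusti}, \cite[Lemma 28.13]{Maggi}}]\label{graphs}
The epigraph of an entire solution of (\ref{mse}) is minimizing. A set $E$ is minimizing if and only if $E\times\R$ is.
\end{lemma}

\begin{lemma}[{\cite[\S37]{Sim}, \cite[Chapters 27 and 28]{Maggi}, \cite[Theorem 1]{BG}}]\label{regularity}
Let $E\subset\R^n$ be minimizing and $T=\partial[E]\neq0$. Then $\reg T$ is a connected real analytic minimal hypersurface, dense in $\spt T$. The set $\sing T$ is closed and $\dim\sing T\le n-8$; it is empty if $n\le7$.
\end{lemma}

Connectedness is the usual reformulation of the theorem in \cite{BG} that $T$ is indecomposable: since $\HH^{n-2}(\sing T)=0$, each component of $\reg T$ is a cycle \cite[4.1.20]{Fed}.

\begin{lemma}[{\cite[Theorems 37.2 and 24.2]{Sim}, \cite[Chapters 21 and 26]{Maggi}}]\label{limits}
Let $E_j\subset\R^n$ be minimizing and $E_j\to E$.
\begin{enumerate}
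\item[(i)] The set $E$ is minimizing. If $x_j\in\spt\partial[E_j]$ and $x_j\to x$, then $x\in\spt\partial[E]$.
\item[(ii)] Let $x_0\in\reg\partial[E]$. Take orthonormal coordinates $(x',x_n)$ centered at $x_0$ in which $e_n$ is the outer normal of $E$. There is a cylinder $U=D\times(-\rho,\rho)$, with $D$ a ball about $0\in\R^{n-1}$, in which $E$ and (for large $j$) $E_j$ agree almost everywhere with the subgraphs of functions $\vp,\vp_j:\overline D\to(-\rho,\rho)$. These functions solve the minimal surface equation, and $\vp_j\to\vp$ in $C^1(\overline D)$.
\end{enumerate}
\end{lemma}

\subsection{Real algebraic geometry}
One standard fact is enough.

\begin{lemma}\label{divide}
Suppose that two polynomials $p$ and $q$ vanish on a nonempty piece of smooth hypersurface, and that $p$ is irreducible. Then $p\mid q$.
\end{lemma}
\begin{proof}
After a rotation, the hypersurface contains a graph over an open set $D\subset\R^{n-1}$. If $p\nmid q$, then $p$ and $q$ are coprime in $\R(x')[x_n]$ by Gauss's lemma. Clearing denominators in B\'ezout's identity gives polynomials $A,B$ such that $Ap+Bq$ is a nonzero polynomial in $x'$ alone. It vanishes on $D$, which is impossible.
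\end{proof}

\section{Homogeneous polynomials of least gradient}\label{homog}

\begin{definition}
A nonconstant homogeneous polynomial $f$ has \textit{least gradient} if $\{f<t\}$ is minimizing for every $t\in\R$.
\end{definition}

\subsection{Level sets and blow-ups}

\begin{lemma}\label{levels}
Let $f$ have least gradient.
\begin{enumerate}
\item[(i)] For every $t$ we have $\spt\partial[f<t]=\{f=t\}$. For $t\ne0$ this set is a smooth minimal hypersurface.
\item[(ii)] If $f(\xi)=0$, then the lowest nonzero homogeneous component $f_\xi$ of $x\mapsto f(\xi+x)$ has least gradient.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $t\ne0$, Euler's identity shows that $\nabla f\ne0$ on $\{f=t\}$, and both claims follow. For $t=0$, the support clearly lies in $\{f=0\}$. Conversely, let $f(x)=0$ and choose $x_j\to x$ with $t_j:=f(x_j)\ne0$. Then $x_j\in\spt\partial[f<t_j]$ and $\{f<t_j\}\to\{f<0\}$. Hence $x\in\spt\partial[f<0]$ by Lemma \ref{limits} (i).

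(ii) Let $d=\deg f_\xi\ge1$. The sets $\{x:r^{-d}f(\xi+rx)<t\}$ are minimizing and converge to $\{f_\xi<t\}$ as $r\to0^+$. Apply Lemma \ref{limits} (i).
\end{proof}

\subsection{The factorization}

\begin{theorem}\label{factor}
Let $f$ have least gradient, and put $M=\reg\partial[f<0]$ and $S=\sing\partial[f<0]$. Then $f=p^kQ$, where $k$ is odd, $p$ is homogeneous, irreducible and takes both signs, and $Q\ge0$ is homogeneous of even degree and coprime with $p$. Moreover
\begin{equation}\label{sets}
\{p=0\}=M\cup S,\qquad \{Q=0\}\subset\{p=0\}\cap\{\nabla p=0\}=S,\qquad\dim S\le n-8.
\end{equation}
On $\R^n\setminus S$ the function $w=pQ^{1/k}$ is smooth, has no critical points, and satisfies $Lw=0$.
\end{theorem}
\begin{proof}
By Lemmas \ref{levels} and \ref{regularity}, $M$ is a connected analytic hypersurface that is dense in the nonempty set $\{f=0\}=M\cup S$. The product of the irreducible factors of $f$ vanishes on $M$. By the identity theorem one of them, say $p$, vanishes on all of $M$. Thus $\{p=0\}=\{f=0\}$. Write $f=p^kQ$ with $p\nmid Q$. Both $p$ and $Q$ are homogeneous, being factors of $f$.

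We claim that $k$ is odd and that $Q(x_0)\ne0$ and $\nabla p(x_0)\ne0$ at each $x_0\in M$. Apply Lemma \ref{limits} (ii) at $x_0$ to the sets $\{f<1/j\}\to\{f<0\}$. By Lemma \ref{levels} (i), the level sets $\{f=0\}$ and $\{f=1/j\}$ meet $U$ in the graphs of $\vp$ and $\vp_j$. So $v_j=\vp_j-\vp$ is positive and tends to $0$. For $x'\in D$ write $\hat x=(x',\vp(x'))$, and let $h=(p_{x_n})^kQ$. Since $p(\hat x)=0$,
\begin{equation}\label{taylor}
f(\hat x+re_n)=\big(h(\hat x)+o(1)\big)r^k\qquad\text{as }r\to0.
\end{equation}
Taking $r=v_j(x')$ gives
\begin{equation}\label{ratio}
h(\hat x)=\lim_{j\to\infty}\frac1{j\,v_j(x')^k}\ge0.
\end{equation}
The polynomial $p_{x_n}$ is not zero, for otherwise $p$ would vanish throughout $U$. Hence $p\nmid h$, and by Lemma \ref{divide} we can fix $x'\in D$ with $h(\hat x)>0$.

Subtracting the minimal surface equations of $\vp_j$ and $\vp$ gives $\dv(A_j\nabla v_j)=0$. The matrices $A_j$ are bounded and elliptic uniformly in $j$, because the gradients of $\vp_j$ and $\vp$ are uniformly bounded. Harnack's inequality \cite[Corollary 8.21]{GT} yields $v_j(0)\le Cv_j(x')$ with $C$ independent of $j$. By (\ref{ratio}),
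\[
h(x_0)\ge C^{-k}h(\hat x)>0.
\]
Thus $Q(x_0)\ne0$ and $\nabla p(x_0)\ne0$. Since $f<0$ just below $x_0$, (\ref{taylor}) shows that $k$ is odd. This proves the claim.

It follows that $p$ takes both signs, and that $\{Q=0\}$ and $\{p=0\}\cap\{\nabla p=0\}$ lie in $S$. Conversely, near a point where $p=0$ and $\nabla p\ne0$, the support $\{p=0\}$ is a smooth hypersurface, so the point is regular. With Lemma \ref{regularity} this gives (\ref{sets}).

A closed set of zero $\HH^{n-1}$ measure does not disconnect $\R^n$, so $Q$ has one sign on $\R^n\setminus S$. Replacing $(p,Q)$ by $(-p,-Q)$ if necessary, we have $Q\ge0$, and then $\deg Q$ is even.

Finally, $w$ is smooth off $S$. Its gradient is nonzero where $w\ne0$ by Euler's identity, and it equals $Q^{1/k}\nabla p\ne0$ on $M$. The level sets of $w$ in $\R^n\setminus S$ are $M$ and the nonzero level sets of $f$. All of them are minimal, so $Lw=0$.
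\end{proof}

\begin{remark}
The zero set of an irreducible polynomial can be smooth at a point where the gradient vanishes. So the equality $S=\{p=0\}\cap\{\nabla p=0\}$, which is used in \cite{Guo} to obtain the bound $n-8$, needs an argument. Above it comes from the same application of Harnack's inequality as the statement about $Q$.
\end{remark}

\subsection{Exclusion of quadratic cones}

\begin{theorem}\label{quadric}
In Theorem \ref{factor}, $\deg p\ne2$.
\end{theorem}
\begin{proof}
Let $f=p^kQ$ be a counterexample of the smallest possible degree $m$. After a rotation, $p=\frac12\sum_i\lambda_ix_i^2$, and $S=\{\nabla p=0\}$ is a linear subspace.

\medskip\noindent\textbf{Step 1: we may assume $S=\{0\}$.}
If $\xi\in S$, then $p(\xi+x)=p(x)$, so $p\mid f_\xi$. By Lemma \ref{levels} (ii), Theorem \ref{factor} applies to $f_\xi$. It shows that only one irreducible factor of $f_\xi$ vanishes on a hypersurface, and this factor must be $p$. So $f_\xi$ is also a counterexample, and $\deg f_\xi\ge m$. This means that $f(\xi+x)$ has no terms of degree less than $m$, that is, $f(\xi+x)=f(x)$. By Lemma \ref{graphs} we may therefore restrict $f$ to $S^\perp$. From now on all $\lambda_i$ are nonzero and $Q>0$ on $\R^n\setminus\{0\}$.

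\medskip\noindent\textbf{Step 2: the form of $p$} (compare \cite{Hsiang}).
Let $\tau=\sum_i\lambda_i$. Since $M$ is minimal, $Lp=\sum_i(\tau\lambda_i^2-\lambda_i^3)x_i^2$ vanishes on $M$. By Lemma \ref{divide} it is a constant multiple of $p$, so $\tau\lambda_i-\lambda_i^2$ does not depend on $i$. As $p$ takes both signs, the $\lambda_i$ take exactly two values $\lambda_+>0>\lambda_-$, and $\lambda_++\lambda_-=\tau$. If their multiplicities are $a+1$ and $b+1$, the last equation reads $a\lambda_++b\lambda_-=0$. The case $a=b=0$ would make $p$ reducible, so $a,b\ge1$. Rescaling $p$ and $Q$, and replacing $(f,p)$ by $(-f,-p)$ if necessary, we obtain
\[
p=b|y|^2-a|z|^2,\qquad x=(y,z)\in\R^{a+1}\times\R^{b+1},\qquad 1\le a\le b.
\]
Put $N=a+b$ and $\delta=\deg Q/k$.

\medskip\noindent\textbf{Step 3: $N=6$ and $\delta=2$.}
The link of $M$ is $\Gamma=\mathbb S^a(\sqrt{a/N})\times\mathbb S^b(\sqrt{b/N})$, whose second fundamental form in the unit sphere has squared norm $N$. The level sets of $w$ are minimal, so their normal velocity $u=1/|\nabla w|$ satisfies the Jacobi equation on $M$. With $r=|x|$, this equation is
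\[
u_{rr}+Nr^{-1}u_r+r^{-2}(\Delta_\Gamma u+Nu)=0.
\]
The function $u$ is positive and homogeneous of degree $-(\delta+1)$. Integrating over $\Gamma$, we find $(\delta+1)(\delta+2)-N(\delta+1)+N=0$, that is,
\[
\delta^2-(N-3)\delta+2=0.
\]
A nonnegative rational root of this equation is $1$ or $2$, and in either case $N=6$. Since $\deg Q$ is even and $k$ is odd, $\delta\ne1$. Hence $\delta=2$, and $w$ is homogeneous of degree $4$.

\medskip\noindent\textbf{Step 4: a barrier of degree $3$.}
Let $\rho=|y|$ and $\sigma=|z|$. The function $g=\rho p=b\rho^3-a\rho\sigma^2$ is smooth on $\{p>0\}$, and
\[
Lg=g_\sigma^2g_{\rho\rho}-2g_\rho g_\sigma g_{\rho\sigma}+g_\rho^2g_{\sigma\sigma}
+(g_\rho^2+g_\sigma^2)\Big(\frac{ag_\rho}\rho+\frac{bg_\sigma}\sigma\Big),
\]
where $g_\sigma/\sigma=-2a\rho$ also at $\sigma=0$. At $\rho=1$ we have $a\sigma^2=b-p$, so
\[
g_\rho=2b+p,\quad g_\sigma^2=g_\sigma g_{\rho\sigma}=4a(b-p),\quad g_{\rho\rho}=6b,\quad g_{\sigma\sigma}=-2a,\quad \frac{ag_\rho}\rho+\frac{bg_\sigma}\sigma=ap.
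\]
Substituting, we get
\[
Lg=ap\,\big[\,4b(N-6)+(4b-4a+6)p+p^2\,\big]\qquad\text{at }\rho=1.
\]
Since $N=6$ and $a\le b$, homogeneity gives $Lg>0$ throughout $\{p>0\}$.

The hypersurface $\{g=1\}\subset\{p>0\}$ is closed in $\R^n$. As $Q^{1/k}\ge c|x|^2$ for some $c>0$, we have $w\ge c|x|^2p\ge c|x|$ on it. So the restriction of $w$ to $\{g=1\}$ has a minimum point $x_0$. At this point $\nabla w=\mu\nabla g$ for some $\mu$, and $D^2w\ge\mu D^2g$ on the common tangent space $(\nabla g)^\perp$. Euler's identity gives $3\mu=4w(x_0)>0$. Taking traces on the tangent space,
\[
0=\frac{Lw}{|\nabla w|^2}\ge\mu\frac{Lg}{|\nabla g|^2}>0\qquad\text{at }x_0,
\]
a contradiction.
\end{proof}

\section{Structure of polynomial solutions}\label{structure}
In this section $P=P_m+\cdots+P_1$ is a polynomial solution.

\subsection{Translated blow-down}

\begin{lemma}\label{blowdown}
Suppose $R_j\to\infty$ and $c_j/R_j^m\to t\in\R$. Then the sets
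\[
E_j=\{(x,x_{n+1}):R_jx_{n+1}>P(R_jx)-c_j\}
\]
are minimizing and converge to $\{P_m<t\}\times\R$. In particular, $P_m$ has least gradient.
\end{lemma}
\begin{proof}
Each $E_j$ is a translated and dilated copy of the epigraph of $P$, so it is minimizing. Divide the defining inequality by $R_j^m$. The left side tends to $0$ because $m\ge2$, and the right side tends to $P_m(x)-t$. This gives convergence outside the null set $\{P_m=t\}\times\R$. The last claim follows from Lemmas \ref{limits} (i) and \ref{graphs} on taking $c_j=tR_j^m$.
\end{proof}

We can now apply Theorem \ref{factor} to $f=P_m$. We keep the notation $p,k,M,S,w$ and write $Q_m$ for $Q$. Note that $\{P_m<0\}=\{p<0\}$.

\begin{lemma}\label{normals}
Let $x_0\in M$. As $R\to\infty$,
\[
|\nabla P(Rx_0)|\to\infty\qquad\text{and}\qquad x_0\cdot\nabla P(Rx_0)=o\big(|\nabla P(Rx_0)|\big).
\]
\end{lemma}
\begin{proof}
Given $R_j\to\infty$, use Lemma \ref{blowdown} with $c_j=P(R_jx_0)$, so that $t=P_m(x_0)=0$. The point $(x_0,0)$ lies on every $\partial E_j$, and it is a regular point of the limit $\partial[p<0]\times\R$. By Lemma \ref{limits} (ii), the outer normals at this point converge:
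\[
\frac{(\nabla P(R_jx_0),-1)}{\sqrt{1+|\nabla P(R_jx_0)|^2}}\to\frac{(\nabla p(x_0),0)}{|\nabla p(x_0)|}.
\]
The last component gives the first claim. The second follows because $x_0\cdot\nabla p(x_0)=0$ by Euler's identity.
\end{proof}

\begin{remark}
The choice of $c_j$ makes every graph pass through the same point. The normals are therefore evaluated exactly on the ray through $x_0$, and no estimate for a moving base point is needed.
\end{remark}

\subsection{Proof of the structure theorem}

\begin{proof}[Proof of Theorem \ref{main}]
(i) This follows from Lemmas \ref{blowdown} and \ref{levels} (i).

(ii) By Theorems \ref{factor} and \ref{quadric}, it remains to exclude $\deg p=1$. In that case $0\in M$, and Lemma \ref{normals} with $x_0=0$ would say that the constant $|\nabla P(0)|$ tends to infinity.

(iii) Take $c_j=0$ in Lemma \ref{blowdown}. Along every sequence $R_j\to\infty$, the currents $R_j^{-1}\graph P=\partial[E_j]$ converge to $\partial[p<0]\times\R$.

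(iv) Since $k$ is odd, $\{P_m=t^k\}=\{w=t\}$, and the regular part of this set is $\{w=t\}\setminus S$. By Theorem \ref{factor}, $w$ is smooth and $\nabla w\ne0$ off $S$. Differentiating $w(x(t))=t$ gives $\dot x\cdot\nabla w/|\nabla w|=1/|\nabla w|$. So the normal velocity is $u$, and it is finite on the regular parts.

(v) If $p^2\mid P_i$, then $\nabla P_i=0$ on $M$. By the first claim of Lemma \ref{normals}, this cannot hold for all $i\ge2$. Let $s\ge2$ be the largest index with $p^2\nmid P_s$. Since $k\ge3$, we have $s\le m-1$. For $x_0\in M$,
\[
\nabla P(Rx_0)=\sum_{i\le s}R^{i-1}\nabla P_i(x_0)=O(R^{s-1}),\qquad
x_0\cdot\nabla P(Rx_0)=sP_s(x_0)R^{s-1}+O(R^{s-2}).
\]
The second claim of Lemma \ref{normals} now forces $P_s(x_0)=0$. Thus $P_s$ vanishes on $M$, and Lemma \ref{divide} gives $P_s=pQ_s$, with $p\nmid Q_s$ by the choice of $s$. For $s<i<m$, each nonzero $P_i$ is divisible by $p^2$, so it equals $p^{k_i}Q_i$ with $k_i\ge2$ and $p\nmid Q_i$.
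\end{proof}

\end{document}
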